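\documentclass{amsart}
\usepackage{amscd,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newcommand{\A}{\mathcal A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Lie}{\mathop{\mathrm{Lie}}\nolimits}
\newcommand{\Pic}{\mathop{\mathrm{Pic}}\nolimits}
\newcommand{\Sp}{\mathop{\mathrm{Sp}}\nolimits}
\newcommand{\GSp}{\mathop{\mathrm{GSp}}\nolimits}
\newcommand{\SL}{\mathop{\mathrm{SL}}\nolimits}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title[Complete subvarieties of positive $p$-rank]{Complete subvarieties of positive $p$-rank\\
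in the moduli spaces of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $p$ the locus of $p$-rank zero is a complete subvariety of
codimension $g$ in the moduli space of principally polarized abelian
varieties of dimension $g$. Keel and Sadun asked whether it is the only one.
We use Moret-Bailly families and Zarhin's trick to show that the answer is
negative: for $g=3$ and every $p$, the locus of $p$-rank at most one is swept
out by complete threefolds. For $g\ge4$ and odd $p$ we prove that this locus
contains no second example.
\end{abstract}

\maketitle

\section{Introduction}
The moduli space $\A_g$ of principally polarized abelian varieties is not
complete, and it is an old problem to describe its largest complete
subvarieties. G.~van der Geer proved in~\cite{vdGeer} that a complete
subvariety has codimension at least $g$. Whether this bound is attained
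depends on the characteristic. Over the complex numbers it is not attained
for $g\ge3$; this was conjectured by F.~Oort and proved by S.~Keel and
L.~Sadun~\cite{KeelSadun}. The exact maximal dimension in this case was found
by Grushevsky, Mondello, Salvati Manni, and Tsimerman~\cite{GMST}.

We shall work in characteristic $p>0$. Here the bound is attained: the locus
$V_0$ of abelian varieties without points of order $p$ is
complete~\cite{Oort74} and has codimension $g$~\cite{Koblitz,NormanOort}. For
$g=2$ there are many other complete curves, cut out by hypersurfaces in the
Satake compactification. For $g\ge3$ no other complete subvariety of
codimension $g$ has been found, as far as we know. Keel and Sadun
ask in~\cite[Question~7.2]{KeelSadun} whether $V_0$ is the only one. They also
record Oort's observation that uniqueness would give a proof of their theorem
by reduction modulo $p$.

\subsection{Complete subvarieties of $p$-rank one}
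We show that $V_0$ is not unique. The new examples lie in the locus $V_1$ of
abelian varieties of $p$-rank at most one, which contains $V_0$ as a divisor.
For $g=3$ we construct a \emph{complete\/} divisor through every point of
$V_1$, and we show that the construction gives all complete divisors in $V_1$.

The construction uses the families of isogenous abelian varieties over
$\Pro^1$ studied by L.~Moret-Bailly~\cite{MB81} (see also~\cite{LiOort}).
These lines cover $V_1$; they are isogeny leaves in the sense of
Oort~\cite{Oort04}. The new point is that the threefold parameterizing the
lines can be compactified by adding \emph{finitely many points}. It therefore
contains many complete surfaces, and the lines parameterized by such a surface
sweep out a complete threefold.

Keel and Sadun noticed that the tangent spaces of $V_0$ have a special shape,
the same as the one that arises in their proof in characteristic zero. Our
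threefolds can be chosen with tangent spaces of this shape as well
(see~\S\ref{tangent}), so this property does not single out $V_0$.

The case $g=3$ is exceptional: for $g\ge4$ and odd $p$ we prove that $V_0$ is
the only complete divisor in $V_1$. The proof relies on the irreducibility
theorem of Chai and Oort~\cite{ChaiOort} and on the Hecke orbit
theorem~\cite{Chai,DvH}. It also uses the fact that an elliptic factor cannot
vary in a complete family, which has been exploited over the complex numbers
in~\cite{ColomboPirola,Izadi,GMST}. We do not decide whether, for $g\ge3$, a
complete subvariety of codimension $g$ can have generic $p$-rank two or more.

\section{Preliminaries and the main result}
\subsection{The $p$-rank strata}\label{strata}
Let $k$ be an algebraically closed field of characteristic $p>0$. Varieties
over $k$ are assumed to be reduced and irreducible.

\begin{definition}
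Let $A$ be an abelian variety over $k$. Its \emph{$p$-rank\/} is the integer
$f$ such that $A[p](k)$ has $p^f$ elements. Its \emph{$a$-number\/} is
$a(A)=\dim_k\mathrm{Hom}(\alpha_p,A)$.
\end{definition}

The $p$-rank is an isogeny invariant. The $a$-number is the corank of the
$p$-operation on $\Lie A$. We have $a(A^\vee)=a(A)$ and $a(A)+f\le\dim A$. If
$a(A)=\dim A$, then $A$ is a product of supersingular elliptic
curves~\cite{Oort75}.

Fix an integer $n\ge3$ prime to $p$. From now on $\A_g$ is the fine moduli
space over $k$ of principally polarized abelian varieties with a symplectic
level $n$ structure. It is a finite cover of the coarse moduli space without
level structure, so our main result holds for the latter too. Let
$V_f\subset\A_g$ be the reduced closed locus where the $p$-rank is at most
$f$. We shall use two facts about these loci.

(1) $V_f$ has pure codimension $g-f$. If $f<g$, its generic points have
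$p$-rank $f$ and $a$-number one~\cite[Theorem~4.1]{NormanOort}.

(2) Every Newton stratum of $\A_g$ other than the supersingular one is
irreducible, for every level $n$ prime to $p$~\cite{ChaiOort}. In particular,
$V_0$ and $V_1$ are irreducible for $g\ge3$.

Note that $V_1$ is not complete, since it contains the products of a fixed
supersingular abelian variety with all elliptic curves.

\subsection{Main result}
A subvariety of $V_1$ has codimension $g$ in $\A_g$ exactly when it is a
divisor in $V_1$. We shall prove the following
\begin{theorem*}
{\rm(}a{\rm)} Let $g=3$. Every point of $V_1$ lies on a complete threefold
$X\subset V_1$ whose generic point has $p$-rank one. In particular, $\A_3$
contains infinitely many complete subvarieties of codimension three.\\
{\rm(}b{\rm)} Let $g\ge4$ and let $p$ be odd. Then $V_0$ is the only complete
subvariety of codimension $g$ in $\A_g$ that is contained in $V_1$.
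\end{theorem*}

\begin{remarks}
(1) By the theorem of Keel and Sadun, none of the threefolds in (a) lifts to
a complete subvariety of $\A_3$ in characteristic zero.

(2) In (b) the assumption on $p$ is used only to quote the Hecke orbit
theorem, see~\S\ref{hecke}. Part (a) does not depend on that theorem.
\end{remarks}

\subsection{Notation}
For a power $d$ of $p$ we denote by $\A_{g,d}$ the fine moduli space of
abelian varieties with a polarization of degree $d^2$ and a symplectic level
$n$ structure. The minimal (Satake) compactification of $\A_g$ is denoted by
$\A_g^*$. Frobenius and Verschiebung are denoted by $\mathsf F$ and
$\mathsf V$. When a level $N$ different from $n$ is needed, we write
$\A_g(N)$ and $V_f(N)$; the level is always prime to $p$.

\subsection{The idea of the construction}
Let $g=3$. The closure of the fourfold $V_1$ in $\A_3^*$ meets the boundary
along a curve, which parameterizes supersingular abelian surfaces. Every
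hypersurface meets this curve, so no hypersurface section of $V_1$ is
complete.

However, the boundary curve consists of Moret-Bailly lines, and these are
limits of lines covering $V_1$. We shall contract all the lines at once. More
precisely, we shall construct a diagram
\begin{equation}\label{diagram}
\begin{CD}
P @>\phi>> V_1\\
@V\pi VV @.\\
S
\end{CD}
\end{equation}
where $\phi$ is proper and generically bijective, $\pi$ is a $\Pro^1$-bundle,
and $S$ is a threefold in $\A_{3,p}$. The boundary of $S$ turns out to be
finite, so we can take hypersurface sections of $S$ instead of $V_1$.

\subsection{Organization of the paper}
Part (a) of the theorem is proved in~\S\ref{construction}, where we also
compute the tangent spaces of our threefolds. In~\S\ref{higher} we extend the
construction to a Newton stratum of $\A_g$ for every $g$. Part (b) is proved
in~\S\ref{uniqueness}. The proofs of three standard lemmas are collected in
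the Appendix.

\section{The construction of complete threefolds}\label{construction}
We shall often pass from a family of abelian varieties to an isogenous one,
using the following lemma. Its proof is in the Appendix.

\begin{lemma}\label{proper}
Let $Y$ be a separated scheme of finite type over $k$ carrying two polarized
abelian schemes, the second being isogenous to a power of the first. If one of
the two moduli maps of $Y$ is proper, then so is the other.
\end{lemma}

\subsection{A family of Moret-Bailly lines}\label{lines}
Let $S'\subset\A_{3,p}$ be the locus of polarized abelian threefolds
$(B,\mu)$ with $\ker\mu\cong\alpha_p\times\alpha_p$. This condition means that
$\mathsf F$ and $\mathsf V$ vanish on $\ker\mu$, so $S'$ is closed. We give it
the reduced structure.

Over $S'$ the kernel $K$ of the universal polarization is a finite locally
free group scheme killed by $\mathsf F$ and $\mathsf V$. Thus $\Lie K$ is a
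vector bundle of rank two with zero $p$-operation, and its line subbundles
correspond to subgroups $C\subset K$ of order $p$. Let $\pi:P'\to S'$ be the
$\Pro^1$-bundle of these subgroups. Over $P'$ we have the universal isogeny
\[
u:B\to A=B/C.
\]

\begin{lemma}\label{descent}
There is a principal polarization $\lambda$ on $A$ with $u^*\lambda=\mu$.
\end{lemma}
This is also proved in the Appendix. The isogeny $u$ transports the level
structure, so we obtain a morphism $\phi:P'\to\A_3$. It is proper by
Lemma~\ref{proper}.

Let $U\subset V_1$ be the set of points with $p$-rank one and $a$-number one.
It is open and dense by~\S\ref{strata}.

\begin{lemma}\label{bijective}
The image of $\phi$ is $V_1$, and every point of $U$ has exactly one preimage.
\end{lemma}
\begin{proof}
For $(B,\mu)\in S'$ we have $a(B)\ge2$, so the $p$-rank of $B$ is at most
one. Thus $\phi(P')\subset V_1$. Since $\phi$ is proper, it remains to prove
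the second claim.

Let $(A,\lambda)\in U$. We identify $A$ with $A^\vee$ by means of $\lambda$.
Since $a(A)=1$, there is a unique subgroup $\alpha\subset A$ isomorphic to
$\alpha_p$. If $(B,\mu,C)$ is a preimage of $A$, then $\mu=u^\vee\circ u$, so
$\ker u^\vee=K/C\cong\alpha_p$. Hence $u$ is dual to the quotient map
$A\to A/\alpha$. This proves uniqueness.

Conversely, set $B=(A/\alpha)^\vee$, let $u:B\to A$ be dual to the quotient
map, and set $\mu=u^*\lambda$. Then $C=\ker u$ is isomorphic to $\alpha_p$,
and $\ker\mu=u^{-1}(\alpha)$. Let $G$ be the local-local part of
$B[p^\infty]$. It has dimension two and height four, so the kernels
$G[\mathsf F]$ and $G[\mathsf V]$ both have order $p^2$. Both contain $C$.
Their images in $A$ are therefore local-local subgroups of order $p$, that is,
both are equal to $\alpha$. It follows that
\[
G[\mathsf F]=u^{-1}(\alpha)=G[\mathsf V].
\]
Thus $\ker\mu$ is killed by $\mathsf F$ and $\mathsf V$, and $(B,\mu,C)$ is a
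point of $P'$ over $A$.
\end{proof}

Let $P$ be the irreducible component of $P'$ dominating $V_1$. Then
$\phi(P)=V_1$ and $\dim P=4$. We have $P=\pi^{-1}(S)$, where $S$ is a
three-dimensional component of $S'$. Restricting $\phi$ and $\pi$ to $P$, we
get diagram~\eqref{diagram}. The threefold $S$ is not complete, because $V_1$
is not.

\subsection{Study of the boundary}
The key step makes sense in every dimension.

\begin{proposition}\label{cusps}
Let $g\ge2$, and let $T\subset\A_{g,d}$ be a closed subvariety on which the
$a$-number is at least $g-1$. Then $T$ is an open subset of a projective
variety $T^*$ such that $T^*\setminus T$ is finite.
\end{proposition}
\begin{proof}
Let $M$ be the coarse moduli space of principally polarized abelian varieties
of dimension $8g$, and let $M^*$ be its minimal compactification. By Zarhin's
trick, a polarization of degree $d^2$ on an abelian scheme $B$ gives a
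principal polarization on $(B\times B^\vee)^4$, compatibly with base change
(see~\cite[\S16]{Milne} and~\cite[Ch.~IX]{MB85}). We get a morphism
\[
\zeta:T\to M,\qquad B\mapsto(B\times B^\vee)^4.
\]
It is proper by Lemma~\ref{proper}. Up to isomorphism, an abelian variety has
finitely many direct factors and finitely many polarizations of a given
degree~\cite[\S18]{Milne}. Hence $\zeta$ is finite. By Zariski's main theorem,
$T$ is a dense open subset of a variety $T^*$ that is finite over $M^*$. Thus
$T^*$ is projective. Since $\zeta$ is proper, $T^*\setminus T$ is mapped to
$M^*\setminus M$. It is enough to show that its image is finite.

Take $t\in T^*\setminus T$. There are a discrete valuation ring $R$ with
residue field $k$ and a map $\mathop{\mathrm{Spec}}R\to T^*$ taking the closed
point to $t$ and the generic point into $T$. Let $B$ be the corresponding
abelian variety over the fraction field. After a finite extension of $R$ we
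may assume that $B$ and $B^\vee$ extend to semi-abelian schemes over $R$. The
special fiber of the first one is an extension
\[
0\to\mathbb G_m^r\to\bar B\to B_0\to0,
\]
where $B_0$ is an abelian variety. Here $r\ge1$, because the image of $t$ is
not in $M$.

The $p$-operation on $\Lie B$ has rank $g-a(B)\le1$. The rank does not
increase under specialization, so the $p$-operation on $\Lie\bar B$ has rank
at most one. On the other hand, it is bijective on $\Lie\mathbb G_m^r$.
Therefore $r=1$, and the image of the $p$-operation is $\Lie\mathbb G_m$. Thus
the $p$-operation on $\Lie B_0$ is zero, and $B_0$ is a product of
supersingular elliptic curves. The same argument applies to $B^\vee$.

By~\cite[Theorem~V.2.3]{FaltingsChai}, the image of $t$ in $M^*$ is
determined by the principally polarized abelian part of the reduction of
$(B\times B^\vee)^4$. We have seen that this abelian part is a product of
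$8g-8$ supersingular elliptic curves. There are finitely many such products,
and each has finitely many principal polarizations up to isomorphism.
\end{proof}
We call the points of $T^*\setminus T$ \emph{cusps}.

\subsection{Complete threefolds}
The $a$-number is at least two on $S$, so Proposition~\ref{cusps} gives a
projective threefold $S^*\supset S$ with a finite non-empty set of cusps. The
following theorem contains part (a) of our main result.

\begin{theorem}\label{threefolds}
Let $g=3$.\\
{\rm(}a{\rm)} For every $x\in V_1$ there is a complete surface $H\subset S$
such that $X=\phi(\pi^{-1}(H))$ is a complete threefold that contains $x$ and
meets $U$.\\
{\rm(}b{\rm)} Every complete threefold in $V_1$ is of the form
$\phi(\pi^{-1}(H))$ for a complete surface $H\subset S$.
\end{theorem}
\begin{proof}
(a) Choose $y\in P$ with $\phi(y)=x$. The complement of $\phi^{-1}(U)$ is a
proper closed subset of $P$. Hence there are only finitely many surfaces
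$H_i\subset S$ such that $\pi^{-1}(H_i)$ lies in this complement. Choose a
point $s_i\ne\pi(y)$ on each $H_i$.

Embed $S^*$ into a projective space, and take a hypersurface that passes
through $\pi(y)$ and avoids the cusps and the points $s_i$. Let $H$ be an
irreducible component through $\pi(y)$ of its intersection with $S^*$. Then
$H$ is a complete surface contained in $S$ and different from all $H_i$.
Therefore $\pi^{-1}(H)$ is a complete threefold that contains $y$ and meets
$\phi^{-1}(U)$. Since $\phi$ is injective over $U$, its image $X$ is a
complete threefold as well.

(b) Let $X\subset V_1$ be a complete threefold. Since $\phi$ is proper and
surjective, $\phi^{-1}(X)$ is complete and has an irreducible component $Y$
mapping onto $X$. We have $Y\ne P$, so $\dim Y=3$. The variety $H=\pi(Y)$ is
complete, so $H\ne S$. Thus $\dim H\le2$, which forces $\dim H=2$ and
$Y=\pi^{-1}(H)$.
\end{proof}

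\subsection{Relation with the argument of Keel and Sadun}\label{tangent}
Let $\omega_A$ be the space of invariant differentials on $A$. The
Kodaira--Spencer map identifies the tangent space of $\A_g$ at $A$ with the
space of symmetric maps $\omega_A\to\omega_A^\vee$. For a line
$L\subset\omega_A$ let $L^\perp$ be the subspace of maps vanishing on $L$; it
has codimension $g$. Keel and Sadun show that over the complex numbers a
complete subvariety of codimension $g\ge3$ would have tangent spaces of the
form $L^\perp$. They deduce from~\cite{Koblitz} that $V_0$ has such tangent
spaces at its general points, see~\cite[Proposition~7.1]{KeelSadun}.

\begin{proposition}
For a general point $x\in V_1$, the threefold $X$ in
Theorem~\ref{threefolds}(a) can be chosen so that its tangent space at a
general point is of the form $L^\perp$.
\end{proposition}
\begin{proof}
Over $P$ the Frobenius of $B$ factors as
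\[
B\xrightarrow{u}A\xrightarrow{w}B^{(p)}.
\]
The group scheme $\ker w=B[\mathsf F]/C$ is killed by $\mathsf F$ and has
order $p^2$, so its Lie algebra has rank two. Hence $L=w^*\omega_{B^{(p)}}$ is
a line in $\omega_A$.

A tangent vector $v$ to $P$ is a deformation of $(B,\mu,C)$ over
$k[\epsilon]/\epsilon^2$. The Frobenius of this ring factors through $k$, so
the induced deformation of $B^{(p)}$ is trivial. By functoriality of the
Kodaira--Spencer map, $d\phi(v)\in L^\perp$.

Suppose that $d\phi(v)=0$, so that the deformation of $A$ is trivial too. Then
$w$ is constant by the rigidity of homomorphisms. The subgroup
$K/C\subset\ker w$ is given by a line in $\Lie(\ker w)$, and it determines
$(B,\mu,C)$, because $u$ is dual to the quotient of $A$ by $K/C$. Thus
$\ker d\phi$ embeds into a tangent space of the projective line
$\Pro(\Lie(\ker w))$, and $\dim\ker d\phi\le1$. If in addition $d\pi(v)=0$,
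then $B$ is constant, so $u$ is constant and $v=0$.

For general $x$, the point $y\in P$ over $x$ is smooth. We can choose the
hypersurface in the proof of Theorem~\ref{threefolds} so that $H$ is smooth at
$\pi(y)$ and its tangent plane meets $d\pi(\ker d\phi)$ trivially. Then
$d\phi$ is injective on the tangent space of $\pi^{-1}(H)$ at $y$, and hence
at a general point. The image of this tangent space lies in $L^\perp$, and
both spaces have dimension three.
\end{proof}

\section{A generalization to higher dimension}\label{higher}
Let $g\ge3$, and let $W\subset\A_g$ be the closed Newton stratum whose generic
point has slopes $0$ and $1$ with multiplicity one and slope $1/2$ with
multiplicity $2g-2$. It is irreducible by~\S\ref{strata}. The dimension
formula of~\cite{Oort01} gives $\dim W=g+\lfloor(g-1)^2/4\rfloor$. For $g=3$
we have $W=V_1$. Like $V_1$, the stratum $W$ is not complete.

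\begin{proposition}\label{newton}
A general point of $W$ lies on a complete divisor of $W$. Thus $\A_g$ contains
complete subvarieties of dimension $g-1+\lfloor(g-1)^2/4\rfloor$ with generic
$p$-rank one.
\end{proposition}
\begin{proof}
Let $A$ be the universal abelian scheme over $W$. At the geometric generic
point, the local-local part of $A[p^\infty]$ is isogenous to
$E[p^\infty]^{g-1}$, where $E$ is a supersingular elliptic curve. Hence there
is a finite subgroup $C$ of $p$-power order in the geometric generic fiber
such that $a(A/C)=g-1$.

The finite locally free subgroups of $A$ of a given order are parameterized by
a scheme that is proper over $W$. Let $W'$ be the closure of $C$ in this
scheme. Then $W'\to W$ is proper, surjective, and generically finite. The
abelian scheme $A/C$ over $W'$ has a polarization of degree $d^2$ for some
power $d$ of $p$, and its $a$-number is at least $g-1$ everywhere. By
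Lemma~\ref{proper} its moduli map $\psi:W'\to\A_{g,d}$ is proper. The image
$T=\psi(W')$ is not complete, because $W$ is not. By Proposition~\ref{cusps}
it has a finite non-empty set of cusps.

Let $y\in W'$ be a point at which $W'\to W$ is quasi-finite. Take a
hypersurface section of $T^*$ that contains $\psi(y)$ and no cusp. Its
preimage in $W'$ is a complete divisor. Any component of it passing through
$y$ is mapped onto a complete divisor in $W$.
\end{proof}

\begin{remark}
Combining this with part (b) of the main result, we see that for odd $p$ the
largest dimension of a complete subvariety of $\A_4$ with generic $p$-rank one
is exactly five. Over the complex numbers the largest dimension of a complete
subvariety of $\A_4$ is three~\cite{GMST}.
\end{remark}

\section{Uniqueness for $g\ge4$}\label{uniqueness}
In this section $g\ge4$ and $p$ is odd. We may assume that $k=\Fbar$. Indeed,
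a complete divisor $X\subset V_1$ over a larger field can be spread out to a
family of complete divisors over a variety defined over $\Fbar$. If all closed
fibers of this family are supported on $V_0$, then $X=V_0$.

The plan is as follows. A second complete divisor would have infinitely many
Hecke translates. A linear relation between them would give a non-constant
rational function on $V_1$ with a complete divisor of zeros and poles. We
shall show that there is no such function.

\subsection{Hecke correspondences}\label{hecke}
Let $\mathbb A^p=\widehat\Z^p\otimes\Q$ be the ring of finite adeles away from
$p$. A $k$-point of the tower $\A_g(\infty)=\varprojlim\A_g(N)$ is a
principally polarized abelian variety $A$ with a symplectic trivialization
$\eta:(\widehat\Z^p)^{2g}\to T^pA$ of its prime-to-$p$ Tate module.

Let $\Gamma\subset\GSp_{2g}(\mathbb A^p)$ be the group of elements whose
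multiplier is a positive rational number prime to $p$. It acts on the tower on
the right. Namely, $(A,\eta)\gamma$ is the abelian variety that is
prime-to-$p$ isogenous to $A$ and has Tate module
$\eta\gamma\bigl((\widehat\Z^p)^{2g}\bigr)$; its trivialization is
$\eta\gamma$, and its polarization is rescaled to be principal. For
sufficiently divisible $N$ the action of $\gamma$ descends to a finite \'etale
map $\A_g(N)\to\A_g$. These maps preserve the $p$-rank.

The image of a $\Gamma$-orbit in $\A_g$ is called a \emph{Hecke orbit}. The
\emph{central leaf\/} of $(A,\lambda)$ is the set of points of $\A_g$ whose
quasi-polarized $p$-divisible group is isomorphic to that of $(A,\lambda)$. We
shall use the Hecke orbit theorem: \emph{every Hecke orbit is Zariski dense in
its central leaf}. This is a theorem of Chai and Oort, whose proof is outlined
in~\cite{Chai}; for a complete proof for odd $p$ see~\cite{DvH}.

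Let $Z\subset V_1(\infty)$ be the set of products $E\times B$ with product
trivializations, where $E\in\A_1(\infty)$ and $B\in\A_{g-1}(\infty)$ has
$p$-rank zero. The subgroup $\SL_2\times\Sp_{2g-2}$ of $\Gamma$ acts on $Z$
factor by factor. For $\gamma\in\Gamma$ the map $z\mapsto z\gamma$ descends,
for a suitable $N$, to a finite morphism
\begin{equation}\label{hgamma}
h_\gamma:\A_1(N)\times Y(N)\to V_1,
\end{equation}
where $Y(N)$ is the normalization of the $p$-rank zero locus in
$\A_{g-1}(N)$. The variety $Y(N)$ is complete, and it is irreducible because
$g-1\ge3$. This is the only place where the assumption $g\ge4$ is needed.

\begin{lemma}\label{density}
{\rm(}a{\rm)} The closure of the Hecke orbit of a point of $p$-rank one is not
complete.\\
{\rm(}b{\rm)} The union of the images of the maps $h_\gamma$ is dense in
$V_1$, and each image meets the smooth locus of $V_1$.
\end{lemma}
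\begin{proof}
Let $A$ have $p$-rank one. Its quasi-polarized $p$-divisible group is the
orthogonal sum of $\mu_{p^\infty}\times\Q_p/\Z_p$ and a local-local part.
Every principally quasi-polarized $p$-divisible group over $k$ comes from a
principally polarized abelian variety (see~\cite{Oort04}); let $B$ be such a
variety for the local-local part. Then the central leaf of $A$ contains
$E\times B$ for all ordinary elliptic curves $E$.

By the Hecke orbit theorem, the closure of the orbit of $A$ contains all these
products. This gives (a). By the same theorem, $A$ lies in the closure of the
orbit of $E\times B$. This gives the first claim of (b). The smooth locus of
$V_1$ is a union of Hecke orbits. It meets the image of some $h_\gamma$, so it
meets all of these images.
\end{proof}

\subsection{Functions with complete divisors}
Let $\widetilde V$ be the normalization of the closure of $V_1$ in $\A_g^*$,
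and let $\partial\subset\widetilde V$ be the preimage of the boundary. The
source of~\eqref{hgamma} is normal and irreducible. Hence, by
Lemma~\ref{density}(b), $h_\gamma$ lifts to a finite morphism to
$\widetilde V\setminus\partial$. We use the same notation for the lift.

\begin{proposition}\label{constant}
Let $\theta$ be a non-zero rational function on $\widetilde V$ whose divisor
does not meet $\partial$. Then $\theta$ is constant.
\end{proposition}
\begin{proof}
Let $D$ be the support of the divisor, so that $\theta$ is regular on
$\widetilde V\setminus D$. The set $h_\gamma^{-1}(D)$ is complete, while
$\A_1(N)$ is an affine curve. Therefore $h_\gamma^{-1}(D)$ lies over finitely
many points of $\A_1(N)$, which we call \emph{exceptional}. Over any other
point, $\theta\circ h_\gamma$ is a regular function on the complete variety
$Y(N)$, so it is constant. Thus there is a rational function $\theta_\gamma$
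on $\A_1(N)$ such that
\begin{equation}\label{restriction}
\theta\bigl((E\times B)\gamma\bigr)=\theta_\gamma(E)
\end{equation}
whenever $E$ is not exceptional for $\gamma$ and $E\times B$ lies over the
smooth locus of $V_1$.

Fix a prime $\ell$ not dividing $pn$, and view $\theta$ as a rational function
on the tower $V_1(\infty)$. It is invariant under $\Sp_{2g}(\Z_\ell)$. We
claim that it is invariant under $\Sp_{2g}(\Q_\ell)$. Choose a primitive vector
$e\in\Z_\ell^{2g}$ and consider the transvection
\[
\delta(v)=v+\ell^{-1}\langle v,e\rangle e.
\]
The double coset of $\delta$ with respect to $\Sp_{2g}(\Z_\ell)$ contains all
diagonal symplectic matrices whose entries are $\ell,\ell^{-1},1,\ldots,1$ in
some order. By the Cartan decomposition, $\delta$ and $\Sp_{2g}(\Z_\ell)$
generate $\Sp_{2g}(\Q_\ell)$. So we only need to show that the rational
functions $\theta(x)$ and $\theta(x\delta)$ on $V_1(n\ell^2)$ are equal.

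Let $\gamma\in\Gamma$. The group $\Sp_{2g}(\Z_\ell)$ is transitive on
primitive vectors, so it contains an element $\kappa$ such that
$\gamma\kappa e$ lies in the second summand of
$\Q_\ell^2\oplus\Q_\ell^{2g-2}$. Set $\gamma'=\gamma\kappa$. Then
$\sigma=\gamma'\delta\gamma'^{-1}$ is a transvection along $\gamma'e$, so it
belongs to $\Sp_{2g-2}(\Q_\ell)$. For $x=(E\times B)\gamma'$ we get
\[
x\delta=(E\times B\sigma)\gamma'.
\]
By~\eqref{restriction}, for general $E$ and $B$ both of our functions are
regular at $x$ and take the value $\theta_{\gamma'}(E)$ there. Since $\kappa$
acts trivially at level $n$, the images of these points $x$ in $V_1$ are dense
in the image of $h_\gamma$. As $\gamma$ varies, they are dense in $V_1$ by
Lemma~\ref{density}(b). The variety $V_1(n\ell^2)$ is irreducible and finite
over $V_1$, so the points $x$ are dense in it. This proves the claim.

Now let $\sigma\in\SL_2(\Q_\ell)$. Applying the claim to
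$\gamma^{-1}\sigma\gamma$ and using~\eqref{restriction}, we find that
$\theta_\gamma(E\sigma)=\theta_\gamma(E)$ for general $E$. Both sides are
morphisms from a modular curve to $\Pro^1$, so the equality holds for all $E$.
The $\SL_2(\Q_\ell)$-orbit of an ordinary elliptic curve contains infinitely
many non-isomorphic curves. Hence $\theta_\gamma$ is a constant.

Finally, $\theta$ is regular along the complete set $\partial$, so it takes
finitely many values there. The closure of the image of $h_\gamma$ meets
$\partial$, because $h_\gamma$ is finite and its source is not complete. Thus
each constant $\theta_\gamma$ is one of these values. By
Lemma~\ref{density}(b), $\theta$ takes finitely many values on a dense set, so
it is constant.
\end{proof}

\subsection{End of the proof}
We need one more standard fact, whose proof is recalled in the Appendix.

\begin{lemma}\label{rank}
The divisor class group of a normal projective variety over $\Fbar$ has finite
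rank.
\end{lemma}

\begin{theorem}
For $g\ge4$ and odd $p$, the only complete prime divisor in $V_1$ is $V_0$.
\end{theorem}
\begin{proof}
Suppose that $X$ is another one. Since $V_0$ is irreducible, $X$ contains a
point of $p$-rank one. Hecke correspondences are finite \'etale and preserve
$V_1$, so the union of all complete prime divisors of $V_1$ contains the Hecke
orbit of this point. By Lemma~\ref{density}(a) there must be infinitely many
such divisors.

They give infinitely many prime divisors on $\widetilde V$ that do not meet
$\partial$. By Lemma~\ref{rank} some non-trivial integral combination of them
is the divisor of a rational function. This contradicts
Proposition~\ref{constant}.
\end{proof}

\section{Appendix: Proofs of three lemmas}
\subsection{Proof of Lemma~\ref{proper}}
Let $R$ be a discrete valuation ring with fraction field $F$. An $F$-point of
a moduli space of polarized abelian varieties extends to an $R$-point if and
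only if the corresponding abelian variety has potentially good reduction. By
the valuative criterion, the moduli map of a family over $Y$ is therefore
proper if and only if, for all $R$, every $F$-point of $Y$ at which the family
has potentially good reduction extends to an $R$-point. By the criterion of
N\'eron--Ogg--Shafarevich, potentially good reduction is not affected by
isogenies or by taking powers.

\subsection{Proof of Lemma~\ref{descent}}
Over an algebraically closed field, a subgroup of prime order in the kernel of
a polarization is isotropic, and the polarization descends to the
quotient~\cite[\S23]{Mumford}. This holds for every $p$, including $p=2$.

Over $P'$ we argue as follows. Since $C\subset\ker\mu$, we can write
$\mu=\nu\circ u$ with $\nu:A\to B^\vee$. Dualizing, we get
$\mu=u^\vee\circ\nu^\vee$. Thus $\nu^\vee:B\to A^\vee$ maps $C$ to
$\ker u^\vee$. This homomorphism of finite locally free group schemes vanishes
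on every geometric fiber, by the case of a field. Since $P'$ is reduced, it is
zero. Hence $\nu^\vee=\lambda\circ u$ for some $\lambda:A\to A^\vee$. On every
geometric fiber $\lambda$ is a polarization, and its degree is
$\deg\mu/p^2=1$.

\subsection{Proof of Lemma~\ref{rank}}
Let $Y$ be the variety. By~\cite{deJong} there is a generically finite
surjective morphism $\rho:Y'\to Y$ with $Y'$ smooth and projective. Every
prime divisor of $Y$ is dominated by a prime divisor of $Y'$, so
\[
\rho_*:\Pic(Y')\otimes\Q\to\mathrm{Cl}(Y)\otimes\Q
\]
is surjective. The N\'eron--Severi group of $Y'$ is finitely generated, and
$\Pic^0(Y')$ is a torsion group because the base field is $\Fbar$. Thus
$\Pic(Y')\otimes\Q$ is finite-dimensional.

\end{document}
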